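\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\eps{{\epsilon}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\ov{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{convention}[lemma]{Convention}

\title[Arc tracts of locally univalent functions]{Arc tracts of locally univalent functions in the MacLane class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
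The paper answers a question asked by G.~R.~MacLane in 1970: a locally univalent function in the MacLane class can have an arc tract. The ends of its arc tracts can be any closed arcs with disjoint interiors, or the whole unit circle. We also find how fast such a function has to grow. If $f$ is locally univalent and $\int_0^1\log^+\log^+\log^+M(r,f)\,dr<\infty$, then $f$ is in the MacLane class and has no arc tract, and the examples show that this condition for the absence of arc tracts is sharp. The examples are time coordinates of vector fields without singular points. They are built from a polygon resembling the period-gon of Ch\'eritat and Rousseau, inserted along a sequence of thin channels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a nonconstant holomorphic function $f$ on the unit disk $\D$. It has the \emph{asymptotic value} $c\in\C\cup\{\infty\}$ at a point $\zeta$ of the unit circle $\T$ if $f$ tends to $c$ along some path ending at $\zeta$. The \emph{MacLane class} $\A$, introduced in \cite{M63}, consists of the functions having asymptotic values at a dense set of points of $\T$. It is a large class: writing $M(r,f)=\max_{|z|=r}|f(z)|$, Hornblower \cite{H} showed that $f\in\A$ as soon as
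\begin{equation}\label{eq:horn}
\int_0^1\log^+\log^+M(r,f)\,dr<\infty .
\end{equation}
A \emph{tract} of $f$ for the value $\infty$ is a nested family of components of the sets $\{|f|>R\}$. As $R\to\infty$ their closures shrink to a point or to an arc of $\T$, the \emph{end} of the tract. In the second case one speaks of an \emph{arc tract}. Tracts for finite values are defined in the same way, but in the class $\A$ their ends are always points.

Functions in $\A$ with an arc tract exist. The simplest ones are large on a sequence of circles tending to $\T$, and this forces them to have critical points. Are critical points unavoidable? Recall that $f$ is \emph{locally univalent} if $f'$ has no zero. We address two problems, the first of which was posed by MacLane in \cite{M70}:
\begin{enumerate}
\item {\bf Problem 1:} Can a locally univalent function in $\A$ have an arc tract?
\item {\bf Problem 2:} If so, how slowly can it grow?
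\end{enumerate}

Earlier work on Problem~1 gives obstructions. MacLane ruled out arc tracts under additional hypotheses. Barth and Rippon \cite{BR} showed that an example would have to behave very irregularly. Barth, Rippon and Sixsmith \cite{BRS} strengthened the known restrictions and extended them to functions with a bounded set of critical values. Their paper, which is the most recent account of the problem known to us, records it as open.

The difficulty in building an example is the following. Runge's theorem, applied to $\log f'$, produces locally univalent functions which are large on a sequence of arcs approaching an arc of $\T$. To be in $\A$, the function must also be large on many paths that cross all these arcs. Arcs and paths together form a grid, which has bounded complementary components, so that Runge's theorem no longer applies. Moreover infinitely many cells of the grid must contain zeros of $f$.

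\medskip

We show that the answer to Problem~1 is yes, and that the ends of the arc tracts can be prescribed (Theorem~\ref{thm:exist} and Corollary~\ref{cor:ends}). The answer to Problem~2 has one logarithm more than \eqref{eq:horn}. Let $K$ be a nondecreasing function on $[0,1)$ with\footnote{This lower bound is an integrable function, so imposing it has no effect on the convergence of the integral of $K$.} $K(r)\geq 16\log\frac1{1-r}$. Then there is a locally univalent $f\in\A$ with an arc tract and with
\[
M(r,f)\leq \exp\exp\exp K(r)
\]
if and only if $\int_0^1K(r)\,dr=\infty$ (Corollary~\ref{cor:iff}).

The construction shares a feature with the work of Ch\'eritat and Rousseau \cite{CR} on the vector field $\dot z=z^{k+1}-\eps$. They describe its time coordinate by a polygon, the \emph{period-gon}, with a half-strip attached to each side. The feature that matters here is that the vertices of the polygon are at finite distance in the time coordinate but at infinity in the variable $z$. So the time coordinate is almost constant along long curves, and carries the value of a vertex far away from where it was acquired. Now a locally univalent function $f$ is the time coordinate of the vector field $\dot z=1/f'(z)$, which has no singular point. As a first step, in Section~\ref{sec:model}, we study a vector field of this kind with a polygon similar to that of \cite{CR}. The time coordinate becomes very large behind the sides of the polygon. If the vertices are far from $0$, it is small only on sets of small diameter.

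As a second step, in Section~\ref{sec:geom}, we insert this model in a thin channel along an arc on which a given function $g$ is already large. The vertices of the polygon are then close to values of $g$ on the arc. The new function is much larger than $g$ on the arc, and the channel can still be crossed without meeting small values. This adds one row to the grid. The gluing by a Cauchy integral is the classical one used for functions of Mittag-Leffler type, and adapting the width of a channel to a majorant is familiar from the study of log-log conditions, see Beurling \cite{B} and Rippon \cite{R}. Locally univalent functions that are unexpectedly large on a curve also lie behind the recent solution of Smale's mean value problem \cite{AC,JN,G}. No result of these three papers is used here.

In Section~\ref{sec:tracts} we state the theorems and iterate the construction. We then prove the lower bound on the growth. For this we use maximal univalent disks, which correspond to the \emph{periodic domains} of \cite{KR,CR} for the vector field $\dot z=if(z)/f'(z)$, together with Schwarz reflection and Levinson's log-log theorem.

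\section{Study of the vector field \texorpdfstring{$\dot\psi=\exp(-e^\psi)/a(\psi)$}{without singular points}}\label{sec:model}

\subsection{From the period-gon to a polygon without singular points}

We first relate the model to the period-gon. By \cite[Section~2]{CR}, the time coordinate $t=\int dz/(z^N-1)$ maps the plane, slit radially from the roots of unity to $\infty$, onto a regular $N$-gon with a half-strip attached to each side. The sides are the negated periods of the singular points. In the variable $\psi$ defined by $z=e^{\psi/N}$,
\[
dt=\frac{a(\psi)}{1-e^{\psi}}\,d\psi,\qquad a(\psi)=-\frac{e^{\psi/N}}{N}.
\]
The singular points are at $2\pi i\Z$. The vertices are the limits of $t$ as $\re\psi\to+\infty$ along the lines $\im\psi=(2j+1)\pi$. The factor $a$ determines the length and the direction of the sides, so that other choices of $a$ give other polygons.

Replace $(1-e^\psi)^{-1}$ by $(1-e^\psi/n)^{-n}$ and let $n\to\infty$. The singular points escape to the right, and we are left with
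\begin{equation}\label{eq:time}
dt=a(\psi)\exp(e^\psi)\,d\psi .
\end{equation}
We shall only need this form on the set
\[
\Delta=\{\psi:\ \re\psi\geq0,\ \im\psi\geq0,\ |\psi|\geq1\},
\]
which we cut into the half-strips $\Delta_j=\{\psi\in\Delta: |\im\psi-(2j+1)\pi|\leq\pi\}$, $j\geq0$.

\begin{definition}\label{def:adm}
A function $a$, holomorphic near $\Delta$, is \emph{$(\delta,C_0)$-admissible} if
\[
0<|a|\leq\delta,\qquad |a'|\leq C_0|a|,\qquad |a''|\leq C_0|a|\qquad\text{on }\Delta .
\]
If $t$ is a primitive of \eqref{eq:time} on $\Delta$, its \emph{vertices} are the numbers $v_j=t((2j+1)\pi i)$, $j\geq0$.
\end{definition}

In the rest of this section $a$ is $(\delta,C_0)$-admissible, we write $u=e^\psi$, and the constants in $O(\cdot)$ depend only on $C_0$.

\subsection{The time coordinate}

\begin{lemma}\label{lem:asymp}
We have $v_{j+1}-v_j=O(\delta)$, and for $\psi\in\Delta_j$,
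\begin{equation}\label{eq:asymp}
t(\psi)=v_j+O(\delta)+a(\psi)\frac{e^u}{u}\left(1+O\Big(\frac1{|u|}\Big)\right).
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $|e^u|\leq e$ on the imaginary axis. For the second, let $\psi^*=\re\psi+(2j+1)\pi i$. On the middle line of $\Delta_j$ we have $u<0$, so
\[
|t(\psi^*)-v_j|\leq\delta\int_0^\infty\exp(-e^x)\,dx\leq\delta .
\]
The vertical segment from $\psi^*$ to $\psi$ lies in $\Delta$ and has length at most $\pi$. Along it, $|u|\geq1$ is constant, $|e^u|$ increases, and $|a|\leq e^{\pi C_0}|a(\psi)|$. Integrate on this segment the identity
\[
ae^u=\frac{d}{d\psi}\left[\Big(\frac au+\frac{a-a'}{u^2}\Big)e^u\right]+\frac{a''-3a'+2a}{u^2}\,e^u .
\]
The bracket is $O(\delta)$ at $\psi^*$. Its value at $\psi$ and the integral of the last term together give the last term of \eqref{eq:asymp}.
\end{proof}

\subsection{About the small values of the time coordinate}

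Between the middle line of $\Delta_j$, where $t$ is close to $v_j$, and the edges of $\Delta_j$, where $t$ is eventually very large, the function $t$ has many zeros. The next lemma says that they do not form a barrier.

\begin{lemma}\label{lem:small}
Given $C_0$ and $B>\mu>0$, there is $\delta_0>0$ such that the following holds for $\delta\leq\delta_0$. Let $m\geq 0$ and let $X\subset\Delta$ be a connected set on which $|t|\leq m$. Assume that $m+\mu\leq|v_j|\leq B$ whenever $\Delta_j$ meets $X$. Then $X$ has diameter at most $1$.
\end{lemma}

\begin{proof}
Below, $o(1)$ refers to $\delta\to0$, uniformly for fixed $C_0$, $B$, $\mu$. On $X\cap\Delta_j$ we have $\mu\leq|t-v_j|\leq2B$. By \eqref{eq:asymp}, for small $\delta$ the quantity $|ae^u/u|$ is bounded below on $X$ by a positive constant. Since $|a/u|\leq\delta$, it follows that $\re u\to+\infty$ uniformly on $X$ as $\delta\to0$.

In particular $X$ avoids the middle lines of the half-strips, so it meets at most two of them, which are consecutive. Let $v$ be the vertex of one of them. Choose a branch of $\log a$ on $\Delta$ and put $L=u-\psi+\log a$. Lemma~\ref{lem:asymp} gives
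\[
e^{L}=(t-v)(1+o(1))\qquad\text{on }X .
\]
Hence $\re L$ varies by at most $\log(2B/\mu)+1$ on $X$. Also $|t|<|v|$, so that $(t-v)/(-v)$ has positive real part. Therefore $\im L$ is never congruent to $\arg v$ modulo $2\pi$ on $X$, and by connectedness it varies by at most $2\pi$. The oscillation of $L$ on $X$ is thus bounded independently of $\delta$.

If the diameter of $X$ exceeds $1$, there are $\psi_1,\psi_2\in X$ with $|\psi_1-\psi_2|=1$. They have large real parts, so the segment joining them lies in $\Delta$, and
\[
|L(\psi_1)-L(\psi_2)|\geq|e^{\psi_1}|\min_{|\tau|=1}|e^\tau-1|-1-C_0 .
\]
The right hand side tends to infinity as $\delta\to0$, a contradiction.
\end{proof}

\section{A geometric model along an arc}\label{sec:geom}

\subsection{Statement}

We write $\exp_3=\exp\circ\exp\circ\exp$ and $\D_b=\{|z|<b\}$. Arcs of $\T$ are identified with intervals of arguments, and for an arc $J$ we consider the boxes
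\[
Q(r,b,J)=\{z:\ r\leq|z|\leq b,\ \arg z\in J\}.
\]
Throughout this section $\kappa:(0,2]\to[0,\infty)$ is a nonincreasing function with
\begin{equation}\label{eq:kappa}
\kappa(d)\geq16\log(1/d),\qquad\int_0^1\kappa=\infty .
\end{equation}

\begin{proposition}[Insertion of a polygon]\label{prop:insert}
Let $1\leq r<b\leq2$, let $\alpha<\beta_0<\beta<\alpha+2\pi$ and put $p=be^{i\beta}$. Let $g$ be locally univalent near $\ov{\D}_b$, with $|g|>m\geq0$ on $Q=Q(r,b,[\alpha,\beta_0])$. For every $\eps>0$ there is a function $\tilde g$, locally univalent near $\ov\D_b\setminus\{p\}$, such that:
\begin{enumerate}
\item\label{i:close} $|\tilde g(z)-g(z)|<\eps$ for all $z\in\ov\D_b$ with $|z|\leq b-\eps$ or $\arg z\notin[\alpha,\beta]$;
\item\label{i:large} $|\tilde g(be^{i\theta})|>1/\eps$ for $\alpha+\eps\leq\theta<\beta$;
\item\label{i:small} every connected subset of $\{z\in Q:|\tilde g(z)|\leq m\}$ has diameter less than $\eps$;
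\item\label{i:growth} $|\tilde g(z)-g(z)|\leq\eps\exp_3\kappa(b-|z|)$ for all $z\in\D_b$.
\end{enumerate}
\end{proposition}

Conjugating by $z\mapsto\ov z$ gives the same statement with the orientation of the circle reversed. The rest of the section is devoted to the proof.

\begin{convention}
The construction depends on a small parameter $\eta>0$, the width of the channel. Positive constants $c$, $C$, and those implicit in $\asymp$, may depend on the data of the proposition but not on $\eta$. The symbol $o(1)$ denotes a quantity tending uniformly to $0$ with $\eta$.
\end{convention}

\subsection{The channel}

For $\sigma\geq0$ let $\lambda(\sigma)$ be the length of the interval $\{d\in(0,1):\kappa(d)>\sigma\}$. The function $\lambda$ is nonincreasing, takes values in $(0,1]$, and $\int_0^\infty\lambda=\int_0^1\kappa=\infty$. So there is $\sigma_0>0$ such that the function
\[
W(\sigma)=\min\big(\eta,\tfrac1{14}\lambda(4\sigma)\big)\ \text{ for }0\leq\sigma\leq\sigma_0,\qquad W(\sigma)=0\ \text{ for }\sigma>\sigma_0,
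\]
has integral $\beta-\alpha$. For small $\eta$ we have $W=\eta$ on $[0,1]$. On the strip $S=\{s=x+iy:|y|<\pi\}$ define
\[
\Lambda(s)=\frac1{1+e^{-s/4}},\qquad
\Psi(s)=\int_0^\infty W(\sigma)\Lambda(s-\sigma)\,d\sigma,\qquad
Z(s)=be^{i(\alpha+\Psi(s))},
\]
and let $w(x)=\Psi'(x)>0$ for $x\in\R$. The \emph{channel} is $T=Z(\{|y|<\pi/2\})$.

\begin{lemma}\label{lem:channel}
For $\eta$ small enough the following hold.
\begin{enumerate}
\item\label{c:w} $w\leq\eta$, $w(0)\geq c\eta$, $|w'|\leq w/4$, and $\Psi(x)\leq\eta(\max(x,0)+3)$.
\item\label{c:univ} $Z$ is univalent on $S$, $|Z'(x+iy)|\asymp w(x)$, and $Z(x+iy)\to p$ as $x\to+\infty$. It maps $\R$ onto the arc $\{be^{i\theta}:\alpha<\theta<\beta\}$, and $|Z|<b$ exactly where $y>0$.
\item\label{c:radial} $Z(S)$ lies within $C\eta$ of this arc, in the sector $\alpha<\arg z<\beta$. If $z\in\ov\D_b\setminus T$, the segment $[0,z]$ does not meet $T$.
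\item\label{c:growth} If $z=Z(x+iy)$ with $x\geq0$ and $0<y<\pi/2$, then $2x\leq\kappa(b-|z|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda'(s)=1/(16\cosh^2(s/8))$. On $\R$ this function has integral $1$ and satisfies $|\Lambda''|\leq\Lambda'/4$. Also $\int_0^\infty\Lambda(x-\sigma)\,d\sigma=4\log(1+e^{x/4})$. This gives \eqref{c:w}.

On $S$ we have $|\arg\cosh(s/8)|<\pi/8$, and $|\cosh(s/8)|/\cosh(x/8)$ lies between $\cos(\pi/8)$ and $1$. Hence
\begin{equation}\label{eq:Psi}
\tfrac12w(x)\leq\re\Psi'(s)\leq|\Psi'(s)|\leq2w(x).
\end{equation}
Since $S$ is convex, $\Psi$ is univalent. Along each horizontal line $\re\Psi$ increases from $0$ to $\beta-\alpha<2\pi$. The imaginary part $\im\Psi$ has the sign of $y$, and $|\im\Psi|\leq2|y|w(x)$. The image under $\Psi$ of $\{|y|<\pi/2\}$ is the region between the graph of a positive function on $(0,\beta-\alpha)$ and its mirror image. This gives \eqref{c:univ} and \eqref{c:radial}.

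For \eqref{c:growth}, split the integral defining $w(x)$ at $\sigma=x/2$. As $W$ is nonincreasing and $1-\Lambda(x/2)\leq e^{-x/8}$, the distance $d=b-|z|$ satisfies
\[
d\leq2\im\Psi(x+iy)<7w(x)\leq7W(x/2)+7\eta e^{-x/8}.
\]
So either $d<14W(x/2)\leq\lambda(2x)$, or $d<14\eta e^{-x/8}\leq e^{-x/8}$. In the first case $\kappa(d)>2x$ by the definition of $\lambda$, and in the second by \eqref{eq:kappa}.
\end{proof}

\subsection{The construction}

Fix a smooth function $\chi:S\to[0,1]$ with bounded gradient, equal to $1$ on $S_1=\{x>-1,\ |y|<2\}$ and to $0$ outside $\{x\geq-2,\ |y|\leq5/2\}$. Define
\[
H_0(Z(s))=\chi(s)\exp(e^s),\qquad H_0=0\ \text{ outside }Z(S).
\]
This function is smooth on $\C\setminus\{p\}$ and holomorphic on $Z(S_1)$. It satisfies $|H_0|\leq1$ outside $T$.

\begin{lemma}\label{lem:dbar}
There is a continuous function $H_1$ on $\C$ such that $H=H_0-H_1$ is holomorphic on $\C\setminus\{p\}$, $|H_1|\leq C$, and $\int_{[0,z]}|H_1(\xi)|\,|d\xi|=o(1)$ for $z\in\ov\D_b$.
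\end{lemma}

\begin{proof}
Since $\cos2<0$, we have $|\exp(e^s)|\leq C\exp(-ce^x)$ on the support of $\nabla\chi$. For an integer $n\geq-2$, let $F_n$ be equal to $\bar\partial H_0$ on $Z(\{n\leq x<n+1\})$ and to $0$ elsewhere. By Lemma~\ref{lem:channel}, $F_n$ is supported in a disk of center $Z(n)$ and radius $Cw(n)$, and $|F_n|\leq C\exp(-ce^n)/w(n)$. Its Cauchy transform is continuous and satisfies
\[
\left|\frac1\pi\iint\frac{F_n(\xi)}{z-\xi}\,dA(\xi)\right|\leq C\exp(-ce^n)\min\Big(1,\frac{\eta}{|z-Z(n)|}\Big).
\]
Let $H_1$ be the sum of these transforms. The series converges uniformly and $|H_1|\leq C$. The integral of $|H_1|$ on a segment of length at most $2$ is at most $C\eta\log(1/\eta)$. Finally $\bar\partial H_1=\bar\partial H_0$ on $\C\setminus\{p\}$ in the sense of distributions, so $H$ is holomorphic there.
\end{proof}

We define
\[
\tilde g(z)=g(0)+\int_0^zg'(\xi)e^{H(\xi)}\,d\xi .
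\]
This function is holomorphic and locally univalent on a disk slightly larger than $\D_b$, slit radially outwards from $p$. Let
\[
T'=Z(\{x\geq1,\ 0\leq y<\pi/2\})\subset\ov\D_b .
\]

\begin{lemma}\label{lem:outside}
We have $\tilde g-g=o(1)$ on $\ov\D_b\setminus(T'\cup\{p\})$.
\end{lemma}

\begin{proof}
If $z\notin T$, then on $[0,z]$ we have $|H_0|\leq1$, and $H_0$ vanishes outside a piece of length $C\eta$. There $|e^H-1|\leq C(|H_0|+|H_1|)$, and the claim follows from Lemma~\ref{lem:dbar}. If $z\in T$, then $z=Z(x+iy)$ with $x<1$ and $y\geq 0$. The image of a vertical segment joins it to $Z(x+i\pi/2)\notin T$. This path has length at most $C\eta$, and $|H|\leq C$ on it.
\end{proof}

\begin{lemma}\label{lem:inside}
The function $t(\psi)=\tilde g(Z(\log\psi))$ is a primitive of \eqref{eq:time} on $\Delta$, with a $(C\eta,C)$-admissible function $a$ such that $|a(e^{x+iy})|\asymp w(x)e^{-x}$. Its vertices satisfy
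\[
v_j=g(q_j)+o(1),\qquad q_j=Z\big(\log((2j+1)\pi)+i\pi/2\big).
\]
In particular $|v_j|\leq C$.
\end{lemma}

\begin{proof}
For $\psi=e^s$ with $s\in S_1$ we have $H_0(Z(s))=e^\psi$. So \eqref{eq:time} holds with
\[
a(e^s)=g'(Z(s))\,e^{-H_1(Z(s))}\,Z'(s)\,e^{-s}.
\]
This is holomorphic on $S_1$, since $H_1=H_0-H$, and its modulus is comparable to $w(x)e^{-x}$. The set $\Delta$ corresponds to $x\geq0$, $0\leq y\leq\pi/2$. On a disk of radius $1/4$ centered at such a point $s$, the modulus of $a(e^s)$ varies by a bounded factor, because $|w'|\leq w/4$. By Cauchy's estimates its first two derivatives in $s$ are at most $C|a|$. The same holds for the derivatives in $\psi$, since $|\psi|\geq1$. Finally $v_j=\tilde g(q_j)$ and $q_j\notin T'$, so Lemma~\ref{lem:outside} applies.
\end{proof}

Thus, up to $o(1)$, the polygon of $t$ is inscribed in the curve $\theta\mapsto g(be^{i\theta})$.

\subsection{Proof of Proposition~\ref{prop:insert}}

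We check that the four properties hold for $\eta$ small enough. Property~\eqref{i:close} follows from Lemma~\ref{lem:outside} and Lemma~\ref{lem:channel}\eqref{c:radial}.

\medskip\noindent{\bf Large values on the arc.}
If $\alpha+\eps\leq\theta<\beta$, then $be^{i\theta}=Z(x)$ with $x\geq\eps/\eta-3$, by Lemma~\ref{lem:channel}\eqref{c:w}. The same lemma gives $w(x)\geq c\eta e^{-x/4}$. Apply \eqref{eq:asymp} at $\psi=e^x\in\Delta_0$, where $u=\exp(e^x)$. Since $\eta\geq\eps/(x+3)$, we get
\[
|\tilde g(be^{i\theta})|\geq\frac{c\,e^{-2x}}{x+3}\cdot\frac{\exp_3x}{\exp(e^x)}-C .
\]
This tends to infinity with $x$, hence uniformly in $\theta$ as $\eta\to0$. This is \eqref{i:large}.

\medskip\noindent{\bf Small values in the box.}
Let $2\mu=\min_Q|g|-m>0$, and let $X\subset Q$ be a connected set on which $|\tilde g|\leq m$. By Lemma~\ref{lem:outside}, $X\subset T'$. Suppose that $Z(x+iy)\in X$ and $e^{x+iy}\in\Delta_j$. Then
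\[
(2j+1)\pi\leq e^x+\pi\leq e^{x+1}.
\]
Since $\Psi$ increases on $\R$ and $|\Psi'|\leq2\eta$, it follows that $\alpha<\arg q_j\leq\beta_0+C\eta$. In other words, the vertex carried by $\Delta_j$ was acquired upstream in the channel. So $q_j$ is within $C\eta$ of $Q$, and Lemma~\ref{lem:inside} gives $m+\mu\leq|v_j|\leq C$. By Lemma~\ref{lem:small}, $X$ has diameter at most $1$ in the coordinate $\psi$. As $|dz/d\psi|\leq C\eta$, its diameter in the coordinate $z$ is at most $C\eta$. This is \eqref{i:small}.

\medskip\noindent{\bf Growth.}
Outside $T'$, property \eqref{i:growth} follows from Lemma~\ref{lem:outside}. Let $z=Z(x+iy)\in T'\cap\D_b$ and $d=b-|z|$. Since $|e^u|\leq\exp_3x$, formula \eqref{eq:asymp} and Lemma~\ref{lem:channel}\eqref{c:growth} give
\[
|\tilde g(z)-g(z)|\leq C\exp_3x\leq C\exp_3(\kappa(d)/2).
\]
Now $d\leq C\eta$, so $\kappa(d)\to\infty$ uniformly as $\eta\to0$. The last expression is then at most $\eps\exp_3\kappa(d)$. \qed

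\section{Arc tracts}\label{sec:tracts}

\subsection{Definitions}

Let $f$ be a nonconstant holomorphic function on $\D$.

\begin{definition}
A \emph{tract} of $f$ for the value $c\in\C$ is a nested family $(D_\eps)_{\eps>0}$, where $D_\eps$ is a component of $\{|f-c|<\eps\}$ and $\bigcap_\eps D_\eps=\emptyset$. For $c=\infty$ one uses $\{|f|>1/\eps\}$. The \emph{end} of the tract is the compact connected set $\bigcap_\eps\ov{D_\eps}\subset\T$. The tract is an \emph{arc tract} if its end is not a point.
\end{definition}

\begin{definition}
Let $J\neq\T$ be a closed arc of $\T$, not reduced to a point. A \emph{Koebe sequence over $J$} is a sequence of compact simple arcs $\gamma_n\subset\D$ with $\min_{\gamma_n}|z|\to1$, each of which joins the two radii bounding the sector over $J$ and otherwise lies inside this sector.
\end{definition}

\begin{remark}\label{rem:koebe}
Consider paths in $\D$ on which $|z|\to1$ uniformly and whose diameters are bounded below. Along a subsequence, the ranges of $\arg z$ on these paths contain a common interval, so the paths contain a Koebe sequence. In particular an arc tract for $c$ gives a Koebe sequence with $\gamma_n\subset D_{\eps_n}$ and $\eps_n\to0$, on which $f\to c$ uniformly.
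\end{remark}

We use two results from the literature, besides standard facts on conformal maps.

\begin{theorem*}[MacLane \cite{M63}]
A nonconstant holomorphic function $f$ on $\D$ is in $\A$ if and only if, for every $R>0$, the supremum of the diameters of the components of $\{|f|=R\}\cap\{r<|z|<1\}$ tends to $0$ as $r\to1$. A function in $\A$ has no arc tract for a finite value.
\end{theorem*}

\begin{theorem*}[Levinson \cite{L}, see also \cite{D}]
Let $\mathcal M:(0,\ell)\to[e,\infty)$ be nonincreasing, with $\int_0^\ell\log\log\mathcal M<\infty$. The functions $F$ which are holomorphic in the square $|x|,|y|<\ell$ and satisfy $|F(x+iy)|\leq\mathcal M(|y|)$ for $y\neq0$ are uniformly bounded on each compact subset of the square.
\end{theorem*}

\subsection{Statements}\label{sub:statements}

We call \emph{majorant} a nondecreasing function $K:[0,1)\to[0,\infty)$ with $K(r)\geq16\log\frac1{1-r}$.

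\begin{theorem}[Existence]\label{thm:exist}
Let $K$ be a majorant with $\int_0^1K=\infty$, and let $E\neq\T$ be a nonempty closed subset of $\T$. There is a locally univalent function $f$ on $\D$ with $M(r,f)\leq\exp_3K(r)$ for all $r$, such that:
\begin{enumerate}
\item\label{t:E} $f$ is bounded on the union of the radii ending in $E$, and has a finite limit along each of them;
\item\label{t:arcs} there are radii $\rho_n\to1$ such that $f(\rho_n\zeta)\to\infty$ locally uniformly for $\zeta\in\T\setminus E$;
\item\label{t:paths} $f$ has the asymptotic value $\infty$ at every point of $\T\setminus E$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Answer to Problem 1]\label{cor:ends}
This function belongs to $\A$. It has exactly one arc tract for each component $I$ of $\T\setminus E$, with end $\ov I$, and no other.
\end{corollary}

Any nonempty family of closed arcs with disjoint interiors is obtained by taking for $E$ the complement of the union of the interiors. For $E=\{1\}$ we get a tract whose end is the whole circle, and $1$ is the only point at which $f$ has a finite asymptotic value.

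\begin{theorem}[Obstruction]\label{thm:obstruction}
Let $f$ be locally univalent on $\D$, with
\begin{equation}\label{eq:triple}
\int_0^1\log^+\log^+\log^+M(r,f)\,dr<\infty .
\end{equation}
Then $f\in\A$, and $f$ has no arc tract.
\end{theorem}

The two theorems and Corollary~\ref{cor:ends} give at once:

\begin{corollary}[Answer to Problem 2]\label{cor:iff}
Let $K$ be a majorant. There is a locally univalent $f\in\A$ with an arc tract and with $M(r,f)\leq\exp_3K(r)$ for all $r$ if and only if $\int_0^1K=\infty$.
\end{corollary}

\subsection{Proofs}

\subsubsection{Building the grid}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\kappa(d)=K(1-d)$ for $0<d\leq1$, and $\kappa(d)=K(0)$ for $1<d\leq2$. Then \eqref{eq:kappa} holds. Choose a sequence of pairs, each made of a component of $\T\setminus E$ and an orientation of the circle, in which every pair occurs infinitely often. The $n$-th pair will be treated at step $n$.

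\medskip\noindent{\bf The induction.}
We construct nested intervals $[r_n,b_n]\subset[1,2]$ and functions $g_n$, locally univalent near $\ov\D_{b_n}$. For each component $I$ we also construct nondegenerate closed arcs $J_n(I)\subset I$ and integers $m_n(I)\geq0$, such that
\begin{equation}\label{eq:ind}
|g_n|>m_n(I)\quad\text{on }Q(r_n,b_n,J_n(I)).
\end{equation}
We start with $[r_0,b_0]=[1,2]$, $g_0(z)=z$, $m_0(I)=0$, and arbitrary arcs $J_0(I)$.

Let $I$ be the component treated at step $n$. Assume that the orientation is the positive one, the other case being symmetric. Write $J_n(I)=[\alpha,\beta_0]$, and choose $\beta>\beta_0$ in $I$ within $2^{-n}$ of the right endpoint of $I$. Let $g_{n+1}$ be given by Proposition~\ref{prop:insert} for $g=g_n$, $r=r_n$, $b=b_n$, $m=m_n(I)$, and a number $\eps=\eps_n$ with
\[
\eps_n\leq2^{-n-2},\qquad\eps_n<b_n-r_n,\qquad\alpha+\eps_n<\beta_0<\beta-\eps_n .
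\]
We take $\eps_n$ so small that moreover
\begin{equation}\label{eq:others}
|g_{n+1}|>m_n(I')\quad\text{on }Q(r_n,b_n,J_n(I'))\quad\text{for all }I'\neq I .
\end{equation}
This is possible by property~\eqref{i:close}. Indeed only finitely many components have been treated so far, and for the others $m_n(I')=0$ and $|g_{n+1}(z)-z|<1/2$ on the box.

Put $J_{n+1}(I)=[\alpha+\eps_n,\beta-\eps_n]$ and $m_{n+1}(I)=n+1$, and keep the data of the other components. By property~\eqref{i:large} and continuity, \eqref{eq:ind} holds at rank $n+1$ if we choose $r_{n+1}<b_{n+1}$ in $(b_n-\eps_n,b_n)$ close enough to $b_n$.

Since each pair occurs infinitely often and $\sum\eps_n$ converges, for each $I$ we have $m_n(I)\to\infty$, and the endpoints of $J_n(I)$ tend to those of $I$.

\medskip\noindent{\bf The crossings.}
Let $I$ be any component and $L\subset J_n(I)$ a closed arc of length $2^{-n}$. We claim that the two circular sides of $Q(r_n,r_{n+1},L)$ are joined in this box by a path on which $|g_{n+1}|>m_n(I)$.

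If $I$ is not treated at step $n$, take a radial segment and use \eqref{eq:others}. Otherwise, note that the two radial sides of the box are more than $\eps_n$ apart. By property~\eqref{i:small}, no connected subset of $\{|g_{n+1}|\leq m_n(I)\}$ in the box meets both of them. But if a compact subset of a closed rectangle has no component meeting two given opposite sides, then its complement contains a path joining the two other sides. This proves the claim.

\medskip\noindent{\bf The limit.}
The sequences $r_n$ and $b_n$ have a common limit $\rho\in(1,2)$. By property~\eqref{i:close}, $g_n$ converges locally uniformly on $\D_\rho$ to a function $g$, and
\begin{equation}\label{eq:lim}
|g-g_n|\leq1/2\quad\text{on }\ov\D_{r_n}.
\end{equation}
The case $n=0$ shows that $g$ is not constant, so $g$ is locally univalent by Hurwitz's theorem. Let $f(z)=g(\rho z)$. For $|z|=r<1$ we have $b_n-\rho r\geq1-r$, so property~\eqref{i:growth} gives
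\[
|f(z)|\leq2+\sum_n\eps_n\exp_3\kappa(1-r)\leq2+\tfrac12\exp_3K(r)\leq\exp_3K(r).
\]

The $g_n$ are continuous on the compact set $\{s\zeta:0\leq s\leq\rho,\ \zeta\in E\}$ and converge uniformly there, by property~\eqref{i:close}. This proves point~\eqref{t:E} of the theorem. Point~\eqref{t:arcs}, with $\rho_n=r_n/\rho$, follows from \eqref{eq:ind} and \eqref{eq:lim}.

For point~\eqref{t:paths}, let $\theta\in I$ and $L_n=[\theta,\theta+2^{-n}]$. For large $n$ we have $L_n\subset L_{n-1}\subset J_n(I)$. Let $\tau_n$ be a crossing of $Q(r_n,r_{n+1},L_n)$ as above. Join the end of $\tau_{n-1}$ to the start of $\tau_n$ by an arc of the circle $|z|=r_n$ with arguments in $L_{n-1}$. By \eqref{eq:ind} and \eqref{eq:lim}, $|g|\geq m_n(I)-1/2$ on this arc and on $\tau_n$. The concatenation of these pieces is a path ending at $\rho e^{i\theta}$ on which $g\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
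The function $f$ has an asymptotic value at every point of $\T$, so $f\in\A$. Let $\Gamma$ be a path ending at a point $\zeta\in I$ on which $f\to\infty$. The components $D_\eps$ of $\{|f|>1/\eps\}$ that contain a tail of $\Gamma$ form a tract. If $L\subset I$ is a closed arc with $\zeta$ in its interior, then for large $n$ the arc $\rho_nL$ meets this tail, and so lies in $D_\eps$ by point~\eqref{t:arcs}. Hence the tract depends only on $I$, and its end contains $\ov I$. For small $\eps$ the set $D_\eps$ avoids the radii ending in $E$, by point~\eqref{t:E}. So the end is $\ov I$.

Conversely, an arc tract of $f$ has the value $\infty$, by MacLane's theorem. Its domains therefore lie eventually in the sector over one component $I$. By Remark~\ref{rem:koebe} they contain a Koebe sequence over an arc $J\subset\ov I$. A path $\Gamma$ as above, ending in the interior of $J$, meets all but finitely many of its arcs. So the tract is the one associated with $I$.
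\end{proof}

\subsubsection{Periodic domains}

Let $f$ be locally univalent on $\D$. The vector field $\dot z=if(z)/f'(z)$ is holomorphic. Its singular points are the zeros of $f$, and all of them are centers. The periodic domain of a zero $z_0$, in the sense of \cite{KR} and \cite[Section~4.4]{CR}, is the union of the closed trajectories around it. With $z_0$ added, it is the image of the largest disk $\D_R$ on which the branch of $f^{-1}$ sending $0$ to $z_0$ is defined. As in \cite{CR}, we join $z_0$ to the boundary of the disk by a trajectory orthogonal to the closed ones, which we call a \emph{slit}.

Recall that a maximal lift of a segment under a local homeomorphism defined on $\D$ either covers the whole segment or tends to $\T$, in the sense that $|z|\to1$ along it.

\begin{lemma}\label{lem:slit}
Each zero of $f$ is the starting point of a path tending to $\T$, which $f$ maps injectively onto a bounded segment issuing from $0$.
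\end{lemma}

\begin{proof}
The radius $R$ above is finite, by Liouville's theorem. If each closed radius of $\D_R$ had a complete lift starting at $z_0$, the branch of $f^{-1}$ would extend across every point of $\partial\D_R$. This contradicts the maximality of $R$.
\end{proof}

That large univalent disks must appear near an arc tract is a theme of the earlier work \cite{M70,BR,BRS}. We need it in the following form.

\begin{lemma}\label{lem:lines}
Let $f$ be locally univalent, and suppose that $f\to c\in\C\cup\{\infty\}$ uniformly on a Koebe sequence $(\gamma_n)$ over $J$. Then there is a Koebe sequence over a subarc of $J$, each arc of which is mapped by $f$ into a straight line.
\end{lemma}

\begin{proof}
Let $F=f$ if $c=\infty$ and $F=1/(f-c)$ otherwise, so that $F\to\infty$ on $(\gamma_n)$. By the reflection principle, $1/F$ cannot tend to $0$ at all interior points of $J$. So there are an interior point $\zeta$, a number $R$ and points $z_k\to\zeta$ with $|F(z_k)|\leq R$. Let $B'\subset B$ be two closed disks of center $\zeta$ and different radii, with $B\cap\D$ inside the open sector over $J$. We use repeatedly that a path in $B\cap\D$ meets $\gamma_n$ if it has points of modulus less than $\min_{\gamma_n}|z|$ and points of modulus greater than $\max_{\gamma_n}|z|$. In particular a path that tends to $\T$, and on which $F$ is bounded, cannot stay in $B$.

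Let $\sigma_k$ be the maximal lift under $F$, starting at $z_k$, of the segment from $F(z_k)$ to $0$. Stop it if it reaches $\partial B'$. It is mapped by $f$ into a line. Since $|F|\leq R$ on $\sigma_k$, it avoids $\gamma_n$ for all $n$ beyond some rank independent of $k$. Hence $\inf_{\sigma_k}|z|\to1$. If infinitely many $\sigma_k$ reach $\partial B'$, we conclude by Remark~\ref{rem:koebe}.

Otherwise, for large $k$, the path $\sigma_k$ ends at a zero $z_k'\in B'$ of $F$, and $|z'_k|\to1$. In this case $F=f$. The slit of $z_k'$ given by Lemma~\ref{lem:slit} must reach $\partial B$. Let $\sigma_k'$ be its initial part up to $\partial B$. Given $r<1$, fix $n$ such that $|z|>r$ and $|f|>M(r,f)$ on $\gamma_n$. For large $k$, the path $\sigma_k'$ cannot enter $\ov\D_r$ before meeting $\gamma_n$. It cannot do so afterwards either, since $|f|$ increases along it. So $\inf_{\sigma_k'}|z|\to1$, and Remark~\ref{rem:koebe} applies to the $\sigma'_k$.
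\end{proof}

\subsubsection{Reflection and the growth of the function}

\begin{lemma}\label{lem:reflect}
Let $f$ be locally univalent and satisfy \eqref{eq:triple}. Suppose that each arc of a Koebe sequence $(\gamma_n)$ over $J$ is mapped by $f$ into a line or a circle. Then $f$ has a univalent meromorphic extension to a neighborhood of some interior point of $J$.
\end{lemma}

\begin{proof}
Let $h=\log f'$, so that the Schwarzian derivative of $f$ is $S_f=h''-\frac12h'^2$. For $0<d<1/4$, Cauchy's estimate gives $\re h\leq\log(M(1-d,f)/d)$ on $\ov\D_{1-2d}$. By the Borel--Carath\'eodory inequality and Cauchy's estimates again,
\[
|S_f|\leq Cd^{-6}\log^2\big(e+M(1-d,f)\big)\quad\text{on }\ov\D_{1-4d}.
\]
Thus, by \eqref{eq:triple}, the nonincreasing function $\mathcal M(d)=e+M(1-d,S_f)$ satisfies
\begin{equation}\label{eq:loglog}
\int_0^1\log\log\mathcal M<\infty .
\end{equation}

Let $\Omega$ be the interior of $Q(1/2,1,J)$ and fix $q\in\Omega$. For large $n$, let $\Omega_n$ be the component of $\Omega\setminus\gamma_n$ that contains $q$. It is a Jordan domain. By the maximum principle, the harmonic measure of $\gamma_n$ at $q$ in $\Omega_n$ is at least that of $J$ in $\Omega$. So there are $\ell>0$ and conformal maps $\varphi_n$ from the upper half-plane onto $\Omega_n$ with
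\[
\varphi_n(i)=q,\qquad\varphi_n([-2\ell,2\ell])\subset\gamma_n .
\]
By Carath\'eodory's kernel theorem, a subsequence converges to a conformal map $\varphi$ onto $\Omega$. The harmonic functions $-\log|\varphi_n|$ take values in $(0,\log2)$ and tend to $0$ uniformly on $[-2\ell,2\ell]$. Hence $|\varphi|=1$ on $(-2\ell,2\ell)$. Therefore $\varphi$ extends conformally across $0$, and $\varphi(0)$ is interior to $J$.

Since $f'\neq0$, the arc $\gamma_n$ is analytic, and $\varphi_n$ extends across $(-2\ell,2\ell)$ with nonzero derivative. By Schwarz reflection, $G_n=f\circ\varphi_n$ extends to a locally univalent meromorphic function on the disk $|\tau|<2\ell$. Its Schwarzian derivative is holomorphic there, and $S_{G_n}(\ov\tau)=\ov{S_{G_n}(\tau)}$. For $\tau=x+iy$ in this disk with $y>0$, we have
\[
S_{G_n}=(S_f\circ\varphi_n)\,\varphi_n'^2+S_{\varphi_n}.
\]
Here $|\varphi_n'|\leq1/y$ by Cauchy's estimate, and $|S_{\varphi_n}|\leq3/(2y^2)$ because $\varphi_n$ is univalent. Harnack's inequality for $-\log|\varphi_n|$ gives $1-|\varphi_n(\tau)|\geq c_1y$, with $c_1>0$ independent of $n$. Consequently
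\[
|S_{G_n}(x+iy)|\leq2y^{-2}\mathcal M(c_1|y|)\qquad(|x+iy|<2\ell,\ y\neq0).
\]
By \eqref{eq:loglog} and Levinson's theorem, the $S_{G_n}$ are uniformly bounded on a disk around $0$. They converge to $S_{f\circ\varphi}$ on its upper half, so $S_{f\circ\varphi}$ extends holomorphically to this disk. Solving the Schwarzian equation, we extend $f\circ\varphi$ to a locally univalent meromorphic function on it. The lemma follows, at the point $\varphi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that $f\notin\A$. The level sets of $|f|$ at positive levels are analytic curves. So, by MacLane's theorem and Remark~\ref{rem:koebe}, one of them, $\{|f|=R\}$, contains a Koebe sequence $(\gamma_n)$ over an arc $J$. By Lemma~\ref{lem:reflect}, $f$ extends univalently near an interior point $\zeta$ of $J$. By continuity $|f|=R$ on $\T$ near $\zeta$. As the extension is univalent, the set $\{|f|=R\}$ coincides with $\T$ near $\zeta$. But the arcs $\gamma_n\subset\D$ accumulate at $\zeta$, a contradiction.

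Suppose now that $f$ has an arc tract for a value $c$. By Remark~\ref{rem:koebe}, $f\to c$ on a Koebe sequence over an arc $J$. By Lemmas~\ref{lem:lines} and~\ref{lem:reflect}, $f$ has a univalent meromorphic extension near an interior point of $J$. By continuity this extension is equal to $c$ on an arc of $\T$, which is impossible.
\end{proof}

\end{document}
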